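\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\hp}{\hat\phi}
\DeclareMathOperator{\tr}{Tr}
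\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{The Exact Threshold for Detecting a Markov Random Field\\ Hidden in White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cube at an unknown position in a white noise image carries a Gaussian Markov random field with unknown coefficients. We find the minimax detection threshold with its exact constant, for neighborhoods whose radius may be a small fixed fraction of the side of the cube. We also locate, up to a constant factor, the point at which this formula ceases to hold. Beyond that point the hardest fields have a deep spectral notch, and we determine the order of the logarithm of the normalized threshold.
\end{abstract}

\section{Introduction}\label{sec:intro}

A region of a signal or an image can differ from its surroundings through its correlations alone. Arias-Castro, Bubeck, Lugosi and Verzelen \cite{ABLV} modeled such a region as a piece of a Gaussian Markov random field and obtained the detection rate, up to constants, for small neighborhoods. They left the exact constant as an open problem, even for an autoregressive segment in a time series. We solve this problem for cubes, in every dimension and for much larger neighborhoods.

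\subsection{Setting and hypothesis testing problem}

We use the model of \cite{ABLV}. The data $X=(X_i)$ are indexed by $\{1,\dots,m\}^d$, a lattice with $n=m^d$ sites. Under the null distribution $\P_0$, they are i.i.d.\ standard normal. Under $\P_{S,\phi}$, the variables in a cube $S$ of side $\ell$ and volume $k=\ell^d$ are replaced with an independent piece of a centered stationary Gaussian field $Y$ with unit variance, for which
\[
\E\big[Y_i \mid Y_j,\ j\ne i\big]=\sum_{v\in\bbN_h}\phi_vY_{i+v},\qquad \bbN_h=\{-h,\dots,h\}^d\setminus\{0\}.
\]
The set $\Phi_h$ of valid coefficient vectors is described in Section~\ref{sec:gmrf}. The integers $\ell$ and $h\ge1$ are known, whereas $S$ and $\phi$ are not.

\subsection{Tests and minimax risk}

Write $\|\phi\|$ for the Euclidean norm. The minimax risk at separation $r$ is
\[
\cR^*(r)=\inf_\Psi\Big[\P_0\{\Psi=1\}+\max_S\sup_{\phi\in\Phi_h,\ \|\phi\|\ge r}\P_{S,\phi}\{\Psi=0\}\Big],
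\]
where $\Psi$ ranges over all tests. Throughout the paper,
\[
N=|\bbN_h|,\qquad L=\log(n/k),\qquad \Lambda=\log(e+N/L),\qquad \cI(s)=s-\log(1+s).
\]
Define the critical radius $r_*$ by
\begin{equation}\label{rstar}
r_*^2=\frac{Nu}{k},\qquad\text{where $u>0$ solves}\quad \cI(u)=\frac{4L}{N}.
\end{equation}
Thus $r_*^2\sim4L/k$ when $N\ll L$, and $r_*^2\sim\sqrt{8NL}/k$ when $N\gg L$. Here is our main result.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1)$ there is $c=c(d,\eps)>0$ with the following property. If
\begin{equation}\label{cond}
L\ge 1/c,\qquad h\le c\,\ell,\qquad NL\le c\,k\,\Lambda^{d+1},
\end{equation}
then $\cR^*(r)\ge1-\eps$ for $r^2\le(1-\eps)r_*^2$, and $\cR^*(r)\le\eps$ for $r^2\ge(1+\eps)r_*^2$.
\end{thm}

The second and third conditions in \eqref{cond} are of the right order; see Section~\ref{sec:beyond}. Arguing by contradiction, Theorem~\ref{thm:main} is equivalent to the same statement along all sequences of parameters such that
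\begin{equation}\label{H}
L\to\infty,\qquad h=o(\ell),\qquad NL=o(k\Lambda^{d+1}).\tag{H}
\end{equation}
If $L=O(\log^{d+1}k)$, the last requirement follows from $h=o(\ell)$, as one sees by separating the cases $N\le\sqrt k$ and $N>\sqrt k$. This covers every $k\ge n^a$ with $a>0$ fixed.

\subsection{Example: an autoregressive segment}

Let $d=1$, and suppose that the anomalous interval carries a causal autoregressive process with unit variance and unknown coefficients $\psi=(\psi_1,\dots,\psi_h)$.

\begin{cor}\label{cor:AR}
Assume \eqref{H}, fix $\eps\in(0,1)$, and let $u>0$ solve $\cI(u)=2L/h$. The minimax risk over $\{\|\psi\|\ge r\}$ tends to $1$ if $r^2\le(1-\eps)hu/k$, and to $0$ if $r^2\ge(1+\eps)hu/k$.
\end{cor}

For fixed $h$ the boundary is $\|\psi\|^2=2\log(n/k)/k$. For $h\gg\log(n/k)$ it is $\|\psi\|^2=2\sqrt{h\log(n/k)}/k$. When $k=n^a$ with $0<a<1$, the corollary allows all orders $h=o(k)$. The corresponding result of \cite{ABLV} requires $h=o(k^{1/4})$ and does not identify the constant.

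\subsection{Example: a textured square}

Let $d=2$, and suppose that $n/k\to\infty$ and $\log(n/k)=O(\log^3k)$. Theorem~\ref{thm:main} then applies whenever $h=o(\ell)$. The boundary is $\|\phi\|^2=4\log(n/k)/k$ for $h^2\ll\log(n/k)$, and $\|\phi\|^2=4h\sqrt{2\log(n/k)}/k$ for $h^2\gg\log(n/k)$. Formula \eqref{rstar} interpolates between the two.

\subsection{More related work}

The closest work is \cite{ABLV}, whose arXiv version we refer to. For cubes, its lower bound is of order $(L+\sqrt{NL})/k$, under conditions that include $N\lesssim k^{2/5}L^{1/5}$. Its pseudo-likelihood test attains this order, with $\log n$ in place of $L$, when $N\lesssim k^{1/4}\wedge\sqrt{k/\log n}$. We know of no later improvement of these bounds.

When the location is known, sharp minimax tests of white noise against smoothness classes were given by Ermakov \cite{Erm}, and for repeated observations by Butucea and Zgheib \cite{BZ}. Golubev, Nussbaum and Zhou \cite{GNZ} proved the asymptotic equivalence of spectral density estimation with a Gaussian white noise model, again under smoothness assumptions. The class $\Phi_h$ has no such uniform regularity: its spectral densities can be arbitrarily large and can be very close to zero. The Gaussian mean analogue of our problem is multichannel detection \cite{IL}, and \eqref{rstar} is the formula that chi-squared large deviations suggest in that model.

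Several of our tools are classical. Truncating the likelihood ratio is Ingster's method \cite{IS}, and \cite{ABLV} proposed it for this problem. Scanning a coarse grid of cubes goes back at least to \cite{ADH}. Our principal statistic is a version of the Box--Pierce statistic \cite{BP}, whose limit law for a growing number of lags is studied in \cite{XW}. We bound its tail by the method of mixtures \cite{Rob}. Counting rare exceedances is the idea behind higher criticism \cite{DJ}.

\subsection{Contribution and content}

Compared with \cite{ABLV}, we obtain the exact constant, extend the range from $N\lesssim k^{1/4}$ to $N\le ck$ (subject to the last condition in \eqref{cond}), and remove the gap between $\log n$ and $\log(n/k)$. We also exhibit a regime in which the rate $(L+\sqrt{NL})/k$ is no longer correct.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:exact} states the two halves of Theorem~\ref{thm:main} and outlines the test. Section~\ref{sec:beyond} treats parameters outside \eqref{cond}, and Section~\ref{sec:disc} lists what remains open. All proofs are in Section~\ref{sec:proofs}.

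\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral description of the field}\label{sec:gmrf}

Integrals over $\T^d=(-\pi,\pi]^d$, and measures $|E|$ of its subsets, refer to the uniform probability measure. The degree of a trigonometric polynomial is its largest degree in a single variable. Let
\[
\hp(\omega)=\sum_{v\in\bbN_h}\phi_ve^{\ii\langle v,\omega\rangle},\qquad g=1-\hp .
\]
Then $\Phi_h$ consists of the vectors with $\phi_v=\phi_{-v}$ and $g>0$. The spectral density of $Y$ is $f=\sigma^2/g$, where $\sigma^2=1/\int g^{-1}\le1$ is the conditional variance. We have $\int f=\int g=1$. Hence $|\phi_v|\le1$ and $g\le N+1$.

Let $\gamma_v=\E Y_0Y_v$ and $\|\gamma\|_h^2=\sum_{v\in\bbN_h}\gamma_v^2$. Expanding $\hp=1-g$ gives
\begin{equation}\label{key}
\int\hp^2f=1-\sigma^2=\int\hp f\le\|\phi\|\,\|\gamma\|_h .
\end{equation}
We denote by $\bG$ the covariance matrix of $Y$ on the cube under consideration, and set $\bDel=\bG-\bI$.

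For a real function $b$ on $\T^d$, let $\bT_S(b)$ be the Toeplitz matrix with symbol $b$, indexed by $S$. For instance, $\bG=\bT_S(f)$. Its eigenvalues are of the form $\int b|\hat w_j|^2$, where the $w_j$ are orthonormal eigenvectors, and $\sum_j|\hat w_j|^2=|S|$. They therefore lie between $\inf b$ and $\sup b$, and by Jensen's inequality,
\begin{equation}\label{szego}
\tr F(\bT_S(b))\le|S|\int F(b)\qquad\text{for convex }F.
\end{equation}

\subsection{A general lower bound}

Given a prior $\pi$ on $\phi$, let $\P_\pi$ be the resulting mixture law on one cube and $\cL$ its density with respect to white noise.

\begin{prp}\label{prp:general}
If $\pi$ is supported on $\{\phi\in\Phi_h:\|\phi\|\ge r\}$, then for all $t>0$,
\[
\cR^*(r)\ge1-\P_\pi\{\log\cL>t\}-2^{d/2}e^{(t-L)/2}.
\]
\end{prp}

\section{The exact threshold}\label{sec:exact}

\subsection{Lower bound}

\begin{prp}\label{prp:lower}
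Assume \eqref{H} and fix $\eps\in(0,1)$. Then $\cR^*(r)\to1$ for $r^2=(1-\eps)r_*^2$. This remains true if the alternative is restricted by $\|\hp\|_\infty\le1/2$ and $\int\hp^4\le Cr_*^4$, for a suitable $C=C(d,\eps)$.
\end{prp}

The prior is a Gaussian distribution conditioned on a set of probability bounded away from zero. The conditioning gives a favorable sign to the cubic term of the log-likelihood, so that this term never has to be estimated.

\subsection{Upper bound}

\begin{prp}\label{prp:upper}
Assume \eqref{H} and fix $\eps\in(0,1)$. There is a test whose type I error tends to zero, and whose type II error tends to zero uniformly over all cubes and over
\begin{enumerate}
\item[(i)] all $\phi\in\Phi_h$ with $\|\phi\|^2\ge(1+\eps)r_*^2$;
\item[(ii)] all centered stationary Gaussian fields with unit variance, Markov or not, such that $\|\gamma\|_h^2\ge(1+\eps)r_*^2$.
\end{enumerate}
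\end{prp}

Part (ii) uses the Box--Pierce statistic, together with a fourth-moment statistic that disposes of fields for which $\|\bDel\|_F$ is large. Part (i) is harder because $\|\gamma\|_h$ can be much smaller than $\|\phi\|$. By \eqref{key}, this happens only if $f$ is noticeably below $1$ on a set that carries a fixed fraction of $\int\hp^2$. We call such a dip of $f$ a \emph{notch}, and the value of $g$ there its \emph{depth}.

A polynomial of degree $h$ cannot fall from height $A$ to height $1$ over a distance much smaller than $(\log A)/h$. As a result, a notch of depth $A$ carries information of order at least $(k/N)\log^{d+1}A$. This is the source of the exponent in \eqref{cond}. A very deep notch can be detected on its own. Shallower notches must be numerous, and we detect them by scanning or by counting frequency bands.

\section{Beyond the range of the formula}\label{sec:beyond}

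If $h\ge\ell$, take $\phi$ supported on $\pm(\ell,0,\dots,0)$. The field is then exactly white on every cube of side $\ell$, so $\cR^*(r)=1$ whenever $r^2<1/2$. Thus the condition $h\le c\ell$ is optimal up to the constant.

The last condition in \eqref{cond} compares $\Lambda$ with
\[
x=(NL/k)^{1/(d+1)}.
\]

\begin{thm}\label{thm:beyond}
There are $c,C>0$, depending only on $d$, such that the following holds when $L$, $h$ and $x$ tend to infinity.
\begin{enumerate}
\item[(a)] If $r^2\le c\min(1,e^{cx}/N)$, then $\cR^*(r)\to1$.
\item[(b)] If $h=o(\ell)$ and $r^2\ge e^{C(x+\Lambda)}/N$, then $\cR^*(r)\to0$.
\end{enumerate}
\end{thm}

Note that $x^{d+1}/N\lesssim r_*^2\lesssim x^{d+1}e^{\Lambda}/N$. Suppose that $L,x\to\infty$, that $r_*\to0$ (which forces $h\to\infty$), and that $x\ge C'\Lambda$ for a large constant $C'$. By (a), detection is then impossible at some radii with $r/r_*\to\infty$. So \eqref{rstar} is exact when $x/\Lambda$ is small, and has the wrong order when $x/\Lambda$ is large and $x \to \infty$. If $h=o(\ell)$ and $\Lambda\lesssim x\lesssim\log N$, Theorem~\ref{thm:beyond} places the threshold at $r^2=e^{\Theta(x)}/N$.

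\section{Discussion}\label{sec:disc}

{\em The transition zones.} We have not determined the threshold for $c\ell<h<\ell$, nor the constants in the exponents of Theorem~\ref{thm:beyond}.

{\em Other shapes.} The upper bounds apply unchanged to any region that contains a cube of side $\ell$, since the power analysis only uses the data in that cube. Exact constants for other shapes are not addressed here.

{\em Computation.} The two statistics behind Proposition~\ref{prp:upper}(ii) can be computed with the fast Fourier transform. The notch tests involve exhaustive searches, and we have not tried to make them efficient.

\section{Proofs}\label{sec:proofs}

We write
\[
p=N/2,\qquad q=k/N,
\]
so that $L=qx^{d+1}$, and $h=o(\ell)$ means $q\to\infty$. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$ and on parameters declared to be fixed. Inequalities are claimed sufficiently far along the sequence. For matrices, $\|\cdot\|$ is the operator norm.

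\subsection{Proof of Proposition~\ref{prp:general}}

Choose $S$ uniformly among $M\ge2^{-d}e^L$ disjoint cubes. The Bayes risk is $\E_0\min(1,M^{-1}\sum_j\cL_j)$, where the $\cL_j$ are i.i.d.\ copies of $\cL$. Let $\bar\cL=M^{-1}\sum_j\cL_j1\{\cL_j\le e^t\}$. Its mean is $\P_\pi\{\cL\le e^t\}\le1$, and its variance is at most $e^t/M$. The result follows from $\min(1,\bar\cL)\ge\E_0\bar\cL-|\bar\cL-\E_0\bar\cL|$. \qed

\subsection{Deviation inequalities}

\begin{lem}\label{lem:dev}
Let $U$ be a standard normal vector, let $t>0$, and let $H_4(y)=y^4-6y^2+3$.
\begin{enumerate}
\item[(i)] For symmetric $\bA$, $\P\{|U^\top\bA U-\tr\bA|>2\|\bA\|_F\sqrt t+2\|\bA\|t\}\le2e^{-t}$.
\item[(ii)] $\P\{|\sum_{i\le k}H_4(U_i)|>C(\sqrt{kt}+t^2)\}\le2e^{-t}$.
\item[(iii)] If $P$ is a polynomial of degree at most $4$, then $\P\{|P(U)|\le t\}\le C(t/|\E P(U)|)^{1/4}$.
\item[(iv)] If $(V_1,V_2)$ is a centered Gaussian pair of vectors with largest canonical correlation $\varrho$, and $\Psi_1,\Psi_2$ are even functions with values in $[0,1]$, then $|\Cov(\Psi_1(V_1),\Psi_2(V_2))|\le\varrho^2$.
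\end{enumerate}
\end{lem}

Part (i) is in \cite[Example 2.12]{BLM}, part (ii) follows from \cite[Theorem 3.1]{KC}, and part (iii) is a consequence of the Carbery--Wright inequality \cite{CW}. Part (iv) is a Gebelein-type inequality (see \cite{Arc}). To prove it, expand in Hermite polynomials of the canonical coordinates and note that even functions have no term of degree one.

We will also use two standard consequences of Bernstein's inequality for a real trigonometric polynomial $b$ of degree at most $H$. First, $\|b\|_\infty$ is at most twice the maximum of $|b|$ over a fixed grid of $CH^d$ points. Second,
\begin{equation}\label{nik}
\int b^2\ge cH^{-d}\|b\|_\infty^2 .
\end{equation}

\begin{lem}\label{lem:H}
Assume \eqref{H}. Let $s$ be a fixed multiple of $u$ and let $\lambda=s/(1+s)$. Then $p\lambda s\asymp L$ and $ps\asymp\sqrt{NL}+L$. Moreover,
\[
\lambda(L+\log N)=o(q),\qquad s\log N=o(q),\qquad Ns^2=o(qL),\qquad \sqrt{kL}+L^2=o(qps).
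\]
In particular, $r_*^2=u/q\to0$.
\end{lem}

\begin{proof}
We have $\lambda s/2\le\cI(s)\le\lambda s$ and $p\,\cI(u)/2=L$. This gives the first two claims and $\lambda\asymp\min(1,\sqrt{L/N})$. Hence $\lambda\Lambda^{d+1}\le C$, and \eqref{H} yields $\lambda L=o(q)$. Since $\log N\le\Lambda+L$, we also get $\lambda\log N=o(q)$.

If $L\le N$, then $s\asymp\lambda$ and $Ns^2\asymp L$. If $L>N$, then $s\asymp L/N$ and $L=o(q)$. The next two relations follow in both cases. For the last one, use $qps\ge c\sqrt q\sqrt{kL}$ and $qps\asymp qL/\lambda$.
\end{proof}

\subsection{Auxiliary results on sample autocovariances}

Fix a cube $S$ of side $\ell$, identify $X$ with its restriction to $S$, and assume $h=o(\ell)$. Let $\bbN_h'$ contain one element of each pair $\pm v$ in $\bbN_h$. Let $k_v=|S\cap(S-v)|$, which equals $(1-o(1))k$ uniformly over $\bbN_h$. Define $Z\in\mathbb R^p$ by
\[
Z_v=k_v^{-1/2}\sum_{i\in S\cap(S-v)}X_iX_{i+v}=X^\top\bM_vX,\qquad v\in\bbN_h'.
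\]
The symmetric matrices $\bM_v$ have zero diagonal and disjoint supports. They satisfy $\|\bM_v\|_F^2=1/2$ and $\|\bM_v\|\le k_v^{-1/2}$.

\begin{lem}\label{lem:moment}
Let $X$ be the restriction of any centered stationary Gaussian field with unit variance. Let $\mu=\E Z=(\sqrt{k_v}\gamma_v)_v$ and $\delta=\|\bDel\|_F/\sqrt q$. Then
\[
\E\big|\,\|Z\|^2-p-\|\mu\|^2\big|\le C\big(\sqrt p+(1+\delta)\|\mu\|+\delta+\delta^2\big).
\]
\end{lem}

\begin{proof}
Write $X=(\bI+\bD)U$, with $\bD=\bG^{1/2}-\bI$ and $U$ standard normal. Comparing eigenvalues shows that $\|\bD\|_F$ and $\|\bD^2\|_F$ are at most $\|\bDel\|_F$. We have $Z=\mu+\zeta+\zeta'$, where
\[
\zeta_v=U^\top\bM_vU,\qquad\zeta'_v=U^\top\bM'_vU-\tr\bM'_v,\qquad\bM_v'=\bD\bM_v+\bM_v\bD+\bD\bM_v\bD .
\]
Since $\|\bM_v'\|_F\le3\|\bM_v\|\|\bDel\|_F$, we get $\E\|\zeta'\|^2=2\sum_v\|\bM'_v\|_F^2\le C\delta^2$. Thus $\E|\langle\mu,\zeta'\rangle|\le C\delta\|\mu\|$. Also $\E\langle\mu,\zeta\rangle^2=\|\mu\|^2$ and $\E\|\zeta\|^2=p$.

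For symmetric matrices $\bA_v$, the product formula for Wiener chaos \cite{Jan} gives
\[
\Var\sum_v\zeta_v(U^\top\bA_vU-\tr\bA_v)\le24\Big\|\sum_v\bM_v\otimes\bA_v\Big\|_F^2+32\Big\|\sum_v\bM_v\bA_v\Big\|_F^2\le C\sum_v\|\bA_v\|_F^2.
\]
The last step uses the orthogonality of the $\bM_v$ and $\|\sum_v\bM_v^2\|\le C/q$. Hence $\Var\|\zeta\|^2\le Cp$ and $\Var\langle\zeta,\zeta'\rangle\le C\delta^2$.

It remains to bound
\[
\E\langle\zeta,\zeta'\rangle=4\tr\Big(\bD\sum_v\bM_v^2\Big)+2\sum_v\tr(\bM_v\bD\bM_v\bD).
\]
The second term is $O(\delta^2)$. The diagonal entries of $\sum_v\bM_v^2$ are $O(1/q)$, and $\bD_{ii}=-\frac12(\bD^2)_{ii}$ because $\bG_{ii}=1$. So the diagonal contributes $O(\delta^2)$ to the first term. Off the diagonal, $\bM_v^2$ is supported on the lags $\pm2v$, with entries at most $1/(4k_v)$. The off-diagonal part of $\sum_v\bM_v^2$ therefore has Frobenius norm $O(q^{-1/2})$ and contributes $O(\delta)$.
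\end{proof}

For $\theta\in\mathbb R^p$, put
\[
b_\theta(\omega)=2\sum_{v\in\bbN_h'}\theta_vk_v^{-1/2}\cos\langle v,\omega\rangle,\qquad\bT_\theta=\bT_S(b_\theta)=2\sum_v\theta_v\bM_v .
\]
Then $\tr\bT_\theta=0$ and $\tr\bT_\theta^2=2\|\theta\|^2$. If $\|\bT_\theta\|\le1/2$, the law $\cN(0,(\bI-\bT_\theta)^{-1})$ has density $\tilde\cL_\theta=\det(\bI-\bT_\theta)^{1/2}e^{\langle\theta,Z\rangle}$ with respect to white noise. Expanding the logarithm gives
\begin{equation}\label{expand}
-\tfrac14\tr\bT_\theta^4\le\log\tilde\cL_\theta-\Big(\langle\theta,Z\rangle-\tfrac12\|\theta\|^2-\tfrac16\tr\bT_\theta^3\Big)\le0 .
\end{equation}
Now let $\theta\sim\cN(0,s\bI)$ and $\lambda=s/(1+s)$. Completing the square, for any $F\ge0$,
\begin{equation}\label{square}
\E_\theta\big[e^{\langle\theta,Z\rangle-\|\theta\|^2/2}F(\theta)\big]=(1+s)^{-p/2}e^{\lambda\|Z\|^2/2}\,\E_UF(\lambda Z+\sqrt\lambda\,U).
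\end{equation}
Each $b_\theta(\omega)$ is centered normal with variance at most $Cs/q$, so
\begin{equation}\label{randpoly}
\P\{\|b_\theta\|_\infty>\tau\}\le CNe^{-c\tau^2q/s},\qquad\E\int b_\theta^4\le C(s/q)^2 .
\end{equation}

\begin{lem}\label{lem:null}
Assume \eqref{H}, and let $s$ be a fixed multiple of $u$. Then
\[
\P_0\{\|Z\|^2\ge p(1+s)\}\le\exp\big(-\tfrac p2\cI(s)+o(L)\big).
\]
\end{lem}

\begin{proof}
Let $\tau\le1/4$ be a small positive number, on which the constants below do not depend. Set $\bA=\bT_{\lambda Z}$ and $\bB=\bT_{\sqrt\lambda U}$.

For each $\omega$, $b_Z(\omega)$ is a quadratic form in $X$. Its matrix has zero trace, and both its operator norm and its squared Frobenius norm are at most $C/q$. By Lemma~\ref{lem:dev}(i) and a union bound over a grid,
\[
\P_0\{\|\bA\|>\tau\}\le CNe^{-c\tau^2q/\lambda}.
\]
By Lemma~\ref{lem:H}, this is smaller than any fixed power of $e^{-L}$.

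By symmetry, \eqref{szego} and \eqref{randpoly}, with probability at least $1/4$ over $U$ we have
\[
\|\bB\|\le\tau,\qquad\tr\bB^3\le0,\qquad\tr\bB^4\le CN\lambda^2/q=o(L).
\]
Suppose that these hold and that $\|\bA\|\le\tau$. Using $|\tr\bA\bB^2|\le\|\bA\|_F(\tr\bB^4)^{1/2}$, we obtain
\[
\tfrac16\tr(\bA+\bB)^3+\tfrac14\tr(\bA+\bB)^4\le C\tau\|\bA\|_F^2+C\tau^{-1}\tr\bB^4\le C\tau\lambda^2\|Z\|^2+o(L).
\]
Let $\cE=\E_\theta[\tilde\cL_\theta1\{\|\bT_\theta\|\le1/2\}]$ with $\theta\sim\cN(0,s\bI)$, so that $\E_0\cE\le1$. On the event $\{\|\bA\|\le\tau,\ \|Z\|^2\ge p(1+s)\}$, \eqref{expand} and \eqref{square} give
\[
\log\cE\ge\tfrac\lambda2(1-C\tau\lambda)\,p(1+s)-\tfrac p2\log(1+s)-o(L)\ge\tfrac p2\cI(s)-C\tau L-o(L).
\]
Apply Markov's inequality, and then let $\tau\to0$.
\end{proof}

\subsection{Auxiliary results on notches}\label{sec:notch}

The first lemma is an integrated inequality of Remez type.

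\begin{lem}\label{lem:remez}
Let $G$ be a real trigonometric polynomial of degree at most $5H$ with $\|G\|_\infty=1$. For $1\le A\le(3H)^d$,
\[
\int\log(1+AG^2)\ge c(d)\,H^{-d}\log^{d+1}A .
\]
\end{lem}

\begin{proof}
Let $|G(\omega_0)|=1$. For a unit vector $w$, the function $G_w(t)=G(\omega_0+tw)$ is entire, bounded on the real line, and of exponential type at most $\tau=5H\sqrt d$. The Poisson inequality for such functions \cite[Chapter 6]{Boas} states that, for $y>0$,
\[
\log|G_w(\ii y)|\le\tau y+\frac y\pi\int_{\mathbb R}\frac{\log|G_w(t)|}{t^2+y^2}\,dt .
\]
The left side is $O(y^2)$ because $G_w'(0)=0$. Dividing by $y$ and letting $y\to0$ gives $\int t^{-2}\log(1/|G_w(t)|)\,dt\le\pi\tau$.

In polar coordinates, the average of $\log(1/|G|)$ over the ball of radius $T$ around $\omega_0$ is thus at most $d\pi\tau T$. Take $T=c(\log A)/H$, with $c$ so small that $T\le\pi$ and $d\pi\tau T\le\frac14\log A$. The average of $\log(AG^2)$ over the ball is then at least $\frac12\log A$.
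\end{proof}

\paragraph{Windows.}
Let $D_j(t)=(2j+1)^{-1}\sum_{|v|\le j}e^{\ii vt}$, so that $|D_j(t)|\le\min\{1,\pi/((2j+1)|t|)\}$ on $[-\pi,\pi]$. For positive integers $H$ and $R$, define
\[
W(\omega)=\prod_{a=1}^dD_H(\omega_a)^2D_{\lfloor H/R\rfloor}(\omega_a)^{2R},\qquad\kappa(\omega)=\prod_{a=1}^d(1+H|\omega_a|)^{-2},\qquad\rho=\frac{10R}H.
\]
Then $W$ is even and has degree at most $4H$. It satisfies $0\le W\le W(0)=1$ and $\int W\le H^{-d}$. On $\T^d$,
\begin{equation}\label{window}
W\le C\kappa,\qquad W(\omega)\le Ce^{-2R}\kappa(\omega)\quad\text{if }|\omega|_\infty\ge\rho .
\end{equation}
Let $\cK=W^2/\int W^2$. By \eqref{nik} and \eqref{window}, $\int|\omega|^2\cK\le CH^{-2}$. So the Fourier coefficients of $\cK$ on $\bbN_h$ are $1-O(h^2/H^2)$, and uniformly in $R$,
\begin{equation}\label{smooth}
\|\cK*g-g\|_2\le C(d)\,(h/H)^2\|\phi\| .
\end{equation}

\paragraph{Bands.}
From now on in this subsection, $h\le H=o(\ell)$. Let $\Omega$ be the set of the $k$ Fourier frequencies of $S$, and let $\tilde X(\omega)=k^{-1/2}\sum_{j\in S}X_je^{-\ii\langle j,\omega\rangle}$. Write $\bar\omega=(|\omega_1|,\dots,|\omega_d|)$.

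Cut $[0,\pi]^d$ into cells along the grid $\rho\Z^d$. The \emph{band} of a cell is the set $J$ of all $\omega\in\Omega$ such that $\bar\omega$ lies in that cell or in one touching it. The band of a point $\xi\in\T^d$ is the band of the cell containing $\bar\xi$. There are at most $CH^d$ cells, and they can be colored with $3^d$ colors so that bands of the same color are disjoint. Since $J=-J$, the sines and cosines with frequencies in $J$ span a real subspace. We write $X_J$ for the coordinates of $X$ in an orthonormal basis of that subspace. Disjoint bands give orthogonal subspaces.

\paragraph{Band statistics.}
Let $S'$ be the set of $j\in S$ such that $j+v\in S$ for all $|v|_\infty\le\ell/4$. Then $|S'|\ge2^{-d}k$. For a real function $G$ on $\Omega$, define
\[
\bB_GX=\Big(k^{-1/2}\sum_{\omega\in\Omega}G(\omega)\tilde X(\omega)e^{\ii\langle j,\omega\rangle}\Big)_{j\in S'},\qquad
\cE_G=\det(\bI+\bB_G^*\bB_G)^{1/2}e^{-\|\bB_GX\|^2/2}.
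\]
By concavity of $\log\det$, we have $\det(\bI+\operatorname{Re}\bB_G^*\bB_G)\ge\det(\bI+\bB_G^*\bB_G)$. Hence $\E_0\cE_G\le1$.

For each band $J$ there is a family $\mathcal F_J$ of functions supported on $J$, with $\log|\mathcal F_J|\le CR^{d+1}$, that has the following property. Every real trigonometric polynomial of degree at most $5H$ bounded by $e^R$ is within $e^{-2R}$ of a member of $\mathcal F_J$, uniformly on $J$. This is the classical entropy argument of \cite{KT}. Indeed, $J$ is covered by $2^d$ cubes of side $30R/H$. On each of them, by Bernstein's inequality, the Taylor expansion of order $CR$ has error at most $e^{-2R}/2$. These expansions lie in a ball of radius $2e^R$ in a normed space of dimension $CR^d$, which we cover by the volume argument.

Set $\Upsilon_J=\max_{G\in\mathcal F_J}\log\cE_G$. This is an even function of $X_J$, and
\begin{equation}\label{bandnull}
\P_0\{\Upsilon_J\ge t\}\le\exp(CR^{d+1}-t).
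\end{equation}
Given $\phi$, let $\nu(\omega)=1+\E|\tilde X(\omega)|^2$. We call $\xi\in\T^d$ \emph{regular} if
\[
\sum_{\omega\in\Omega}\kappa(\bar\omega-\bar\xi)\,(1+g(\omega))\,\nu(\omega)\le e^R .
\]

\begin{lem}\label{lem:band}
Let $R$ be larger than a constant depending on $d$. Let $\xi$ be regular, with band $J$, and put $q_H=k/H^d$.
\begin{enumerate}
\item[(a)] There are $c>0$ and an integer $j_0\ge2$, depending only on $d$, such that if $e^{j_0}\le A\le\min(g(\xi),e^R)$, then $\P\{\Upsilon_J\ge cq_H\log^{d+1}A\}\ge1-1/\log A$.
\item[(b)] Fix $\tau\in(0,1)$. If $g(\xi)\ge1$ and $(\cK*g)(\xi)\ge1+\tau$, then $\P\{\Upsilon_J\ge cq_H\}\ge c$, where $c=c(d,\tau)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W_\xi=W(\cdot-\xi)$ and $M=\|gW_\xi\|_\infty\ge g(\xi)$. Take $G=\alpha gW_\xi$, where $\alpha=\sqrt A/M$ in case (a) and $\alpha=\sqrt{\tau/2}/M$ in case (b). In both cases $\alpha\le1$, $\|G\|_\infty\le e^R$, and $G$ has degree at most $5H$.

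Let $G'\in\mathcal F_J$ approximate $G$. Off $J$ we use \eqref{window}, and on $J$ we use $\kappa(\bar\omega-\bar\xi)\ge(1+20R)^{-2d}$. Regularity then gives
\[
\sum_{\omega\in\Omega}|G(\omega)-G'(\omega)|\,\nu(\omega)\le CR^{2d}e^{-R}\le1 .
\]
Consequently $\E\|(\bB_G-\bB_{G'})X\|^2\le1$, and $\bB_G-\bB_{G'}$ has nuclear norm at most $1$. The singular values of $\bB_G$ and $\bB_{G'}$ thus differ by at most $1$ in $\ell_1$. Since $y\mapsto\log(1+y^2)$ is $1$-Lipschitz, the two log-determinants differ by at most $1$.

The degree of $G$ is at most $\ell/4$, so $\bB_G$ is a convolution without wrap-around, and $\bB_G\bB_G^*=\bT_{S'}(G^2)$. By \eqref{szego},
\[
\log\det(\bI+\bB_G^*\bB_G)\ge a:=|S'|\int\log(1+G^2),\qquad\E\|\bB_GX\|^2=b:=|S'|\int G^2f .
\]
By Markov's inequality, for $\beta\in(0,1)$ we have with probability at least $1-\beta$ that
\begin{equation}\label{ab}
2\Upsilon_J\ge a-1-(\sqrt b+1)^2/\beta .
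\end{equation}
Because $gf\le1$, we also have $\int G^2f\le\alpha^2\int gW_\xi^2$.

In case (a), this is at most $\alpha^2M\int W\le H^{-d}$, so $b\le q_H$. Since $A\le N+1\le(3H)^d$, Lemma~\ref{lem:remez} gives $a\ge cq_H\log^{d+1}A$. Take $\beta=1/\log A$ in \eqref{ab}.

In case (b), the Cauchy--Schwarz inequality gives $\int g^2W_\xi^2\ge(\cK*g)(\xi)\int gW_\xi^2$. Hence $\int G^2f\le(1+\tau)^{-1}\int G^2$. Moreover, $\log(1+G^2)\ge G^2/(1+\tau/2)$. It follows that $b\le(1-\tau/4)a$, and $a\ge cq_H\to\infty$ by \eqref{nik}. Take $\beta=1-\tau/8$ in \eqref{ab}.
\end{proof}

\begin{lem}[One deep notch]\label{lem:deep}
Assume $L\to\infty$ and $h=o(\ell)$. There is a test on $S$, of level $e^{-2L}$, with the following property. If $A\to\infty$, $\log A\ge C_0(d)\,x$ and $\Lambda=O(\log A)$, then its power tends to one uniformly over $\{\phi\in\Phi_h:\|g\|_\infty\ge A\}$.
\end{lem}

\begin{proof}
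Take $H=h$ and $R=\lceil3\log k\rceil$, and reject if $\max_J\Upsilon_J\ge3L+C\log^{d+1}k$. The level follows from \eqref{bandnull}. Since $1+g\le k$ and $\sum_\omega\nu(\omega)=2k$, every point is regular. From $\log k\le\log q+\Lambda+\log L$ we get $\log^{d+1}k=o(q\Lambda^{d+1}+L)$. As $L=qx^{d+1}$, the threshold is at most $4qx^{d+1}+o(q\Lambda^{d+1})$. Apply Lemma~\ref{lem:band}(a) at a maximizer of $g$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:lower}}

Let $s=(1-\eps)u$, $\lambda=s/(1+s)$ and $\eta=\eps/4$. Draw $\theta$ from $\cN(0,s\bI)$ conditioned on
\[
ps\le\|\theta\|^2\le(1+\eta)ps,\qquad\tr\bT_\theta^3\ge0,\qquad\|b_\theta\|_\infty\le\tfrac12,\qquad\int b_\theta^4\le C_1(s/q)^2 .
\]
The first condition has probability bounded below, uniformly in $p\ge1$. By symmetry, the second keeps at least half of it. By \eqref{randpoly} and Lemma~\ref{lem:H}, all four hold with probability at least $c$ when $C_1$ is large. Let $\pi$ be the law of the vector $\phi$ defined by $\hp=b_\theta$. Then $\phi\in\Phi_h$ and
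\[
(1-\eps)r_*^2=s/q\le\|\phi\|^2\le(1+\eta+o(1))\,s/q .
\]

Let $\tilde\P_\pi$ be the mixture of the laws $\cN(0,(\bI-\bT_\theta)^{-1})$, and let $\tilde\cL$ be its density with respect to white noise. By \eqref{expand} and \eqref{square},
\begin{equation}\label{Ltilde}
\log\tilde\cL\le\tfrac\lambda2\|Z\|^2-\tfrac p2\log(1+s)+C .
\end{equation}

We next compare $\P_\pi$ with $\tilde\P_\pi$. We have $f=\sigma^2(1+\hp+\hp^2/g)$, and $1-\sigma^2\le C\|\phi\|^2$ by \eqref{key}. Therefore
\begin{equation}\label{flin}
\|f-1-\hp\|_2\le C\Big(\int\hp^4\Big)^{1/2}\le Cs/q=o(\|\phi\|).
\end{equation}
By \eqref{szego}, both $\bG$ and $(\bI-\bT_\theta)^{-1}$ are within $C\sqrt k\,s/q$ of $\bI+\bT_\theta$ in Frobenius norm. Their spectra lie in $[1/3,2]$. So the Kullback--Leibler divergence between the two Gaussian laws is at most $Cks^2/q^2=CNs^2/q=o(L)$. By convexity, $\KL(\P_\pi,\tilde\P_\pi)=o(L)$. The negative part of $\log(d\P_\pi/d\tilde\P_\pi)$ has mean at most $1$ under $\P_\pi$. Markov's inequality now shows that $\log\cL=\log\tilde\cL+o_P(L)$ under $\P_\pi$.

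By \eqref{flin}, $\|\mu\|^2\le\frac k2\|f-1\|_2^2\le(1+\eta+o(1))ps$ and $\|\bDel\|_F^2=O(ps)$. Since $\sqrt p=o(ps)$, Lemma~\ref{lem:moment} gives $\|Z\|^2\le p+(1+\eta+o_P(1))ps$ under $\P_\pi$. Insert this in \eqref{Ltilde}, and use $\lambda s\le2\cI(s)$ and $\cI(s)\le(1-\eps)\cI(u)$. We obtain
\[
\log\cL\le(1+2\eta)\tfrac p2\cI(s)+o_P(L)\le(1-\eps/2)L+o_P(L).
\]
Proposition~\ref{prp:general} with $t=(1-\eps/4)L$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prp:upper}}

\paragraph{Reduction to one cube.}
Regard $L$ as a free parameter satisfying \eqref{H}. We prove the following claim.

\emph{Fix $\eps\in(0,1)$ and $\eta\in(0,1/10)$ such that $(1-\eta)^2(1+\eps)>1+\eps/2$. Let $S\subset S^+$ be cubes of sides $\ell$ and $\ell^+=\lceil(1+\eta)\ell\rceil$. There is a test on $S^+$, of level $e^{-(1+\eps/4)L}$, whose power tends to one uniformly over the fields in (i) and (ii) when they occupy $S^+$.}

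To deduce the proposition, apply the claim with $\eps/2$ in place of $\eps$ and with $\lfloor(1-3\eta)\ell\rfloor$ in place of $\ell$. This multiplies $r_*^2$ by $1+O(\eta)$, which is harmless for small $\eta$. Run the test on all cubes $S^+$ whose corner lies on a grid of spacing $\lceil\eta\ell\rceil$. There are $O(e^L)$ of them, and every cube of side $\ell$ contains one.

The test in the claim rejects when one of the five tests below does. The second has level $e^{-(1+\eps/2-o(1))L}$, and the others have level $e^{-2L}$. To prove uniform power, we consider an arbitrary sequence of alternatives and pass to subsequences freely. The matrix $\bDel$ always refers to $S$.

\paragraph{Test 1: fourth moments.}
Let $k^+=|S^+|$. For $\omega$ in the grid $(\pi/\ell^+)\Z^d\cap\T^d$, which has $2^dk^+$ points, let
\[
V_\omega=(k^+)^{-1/2}\sum_{j\in S^+}X_j\big(\cos\langle j,\omega\rangle+\sin\langle j,\omega\rangle\big),\qquad F_4=\sum_\omega H_4(V_\omega).
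\]
The grid splits into $2^d$ cosets of $(2\pi/\ell^+)\Z^d$. On each coset, the $V_\omega$ are the coordinates of $X$ in an orthonormal basis. By Lemma~\ref{lem:dev}(ii), rejecting when $|F_4|>C(\sqrt{kL}+L^2)$ has level $e^{-2L}$.

Under the alternative, $\E H_4(V_\omega)=3(\Var V_\omega-1)^2$. The average of $\Var V_\omega$ and $\Var V_{-\omega}$ is $\sum_v(k_v^+/k^+)\gamma_v\cos\langle v,\omega\rangle$, where $k_v^+=|S^+\cap(S^+-v)|$. By convexity and Parseval's identity on the grid,
\[
\E F_4\ge3\cdot2^dk^+\sum_{v\ne0}(k_v^+/k^+)^2\gamma_v^2\ge ck\sum_{0<|v|_\infty<\ell}\gamma_v^2\ge c\|\bDel\|_F^2 .
\]
By Lemma~\ref{lem:dev}(iii), the power tends to one if $\|\bDel\|_F^2/(\sqrt{kL}+L^2)\to\infty$. We may therefore assume that
\begin{equation}\label{frob}
\|\bDel\|_F^2=O(\sqrt{kL}+L^2).
\end{equation}

\paragraph{Test 2: sample autocovariances.}
Reject when $\|Z\|^2\ge p(1+s)$, where $s=(1+\eps/2)u$. The level follows from Lemma~\ref{lem:null} and $\cI(s)\ge(1+\eps/2)\cI(u)$.

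Suppose that $\|\gamma\|_h^2\ge(1-\eta)^2(1+\eps)r_*^2$. Then $\|\mu\|^2\ge(1-o(1))(1-\eta)^2(1+\eps)pu$. By \eqref{frob} and Lemma~\ref{lem:H}, both $\delta^2$ and $\sqrt p$ are $o(pu)$. Lemma~\ref{lem:moment} gives $\|Z\|^2=p+(1+o_P(1))\|\mu\|^2$, so the power tends to one. This settles (ii).

In (i), we may now assume that $\|\gamma\|_h\le(1-\eta)\|\phi\|$. By \eqref{key},
\begin{equation}\label{notched}
\int\hp^2(1-f)\ge\eta\|\phi\|^2 .
\end{equation}
If $\|\hp\|_\infty\le\eta/2$, then $f\ge(1-\eta/2)/(1+\eta/2)>1-\eta$, which contradicts \eqref{notched}. So $\sqrt N\|\phi\|\ge\|\hp\|_\infty>\eta/2$. Together with $\|\phi\|\ge r_*$, this gives
\begin{equation}\label{energy}
k\|\phi\|^2\ge c\max(q,\sqrt{NL})=:c\,\varpi L .
\end{equation}
Under \eqref{H}, $\varpi\to\infty$, because $q/L\to\infty$ along any subsequence on which $N/L$ is bounded.

\paragraph{Test 3: one deep notch.}
Let $A_1=\varpi^{1/20}$. Then $A_1\to\infty$ and $\log A_1\ge c\Lambda$, while $x=o(\Lambda)$. The test of Lemma~\ref{lem:deep} has power tending to one if $\|g\|_\infty\ge A_1$. We may therefore assume that
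\begin{equation}\label{shallow}
\|g\|_\infty\le A_1 .
\end{equation}

\paragraph{Test 4: scanning sets of frequencies, used when $q>\log^2k$.}
Let $\mathrm{Fej}_j$ be the Fej\'er kernel with coefficients $(1-|v|/j)_+$, and let $V(\omega)=\prod_a(2\,\mathrm{Fej}_{4h}-\mathrm{Fej}_{2h})(\omega_a)$. This de la Vall\'ee Poussin kernel has degree less than $4h$, and its coefficients equal $1$ for $|v|_\infty\le2h$. Let $\Xi\subset\T^d$ be the regular grid with $6h$ points per axis. Averaging over $\Xi$ integrates polynomials of degree less than $6h$ exactly.

For nonempty $J\subset\Xi$, define
\[
b_J=\frac1{2|\Xi|}\sum_{\xi\in J}\big[V(\cdot-\xi)+V(\cdot+\xi)\big],\qquad
Q_J=\sum_{i\in S'}X_i\big(\bT_S(b_J)X\big)_i-|S'|\int b_J .
\]
Since the Fej\'er kernels are nonnegative, $\|b_J\|_\infty\le3^d$ and $\int|b_J|\le3^d|J|/|\Xi|$. So the matrix of $Q_J$ has bounded operator norm and squared Frobenius norm at most $Cq|J|$. Let $t_J=3L+2|J|\log|\Xi|$, and reject if
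\[
|Q_J|>C(\sqrt{q|J|t_J}+t_J)\quad\text{for some }J.
\]
The level follows from Lemma~\ref{lem:dev}(i) and a union bound.

Under the alternative, let $\zeta=V*(1-f)$ and $J=\{\xi\in\Xi:\zeta(\xi)\ge\eta/2\}$. By \eqref{notched} and \eqref{shallow},
\[
\eta\|\phi\|^2\le\int\hp^2\zeta=\frac1{|\Xi|}\sum_{\xi\in\Xi}\hp(\xi)^2\zeta(\xi)\le\frac\eta2\|\phi\|^2+\frac{A_1^2}{|\Xi|}\sum_{\xi\in J}\zeta(\xi).
\]
Hence $J$ is nonempty, and by \eqref{energy},
\[
|\E Q_J|=\frac{|S'|}{|\Xi|}\sum_{\xi\in J}\zeta(\xi)\ge c\max\big(q|J|,\ \varpi L/A_1^2\big).
\]
Since $\varpi/A_1^2\to\infty$ and $\log|\Xi|=o(q)$, we have $t_J=o(|\E Q_J|)$. The threshold is thus $o(|\E Q_J|)$, and the power tends to one by Lemma~\ref{lem:dev}(iii).

\paragraph{Test 5: counting bands, used when $q\le\log^2k$.}
In this case $q$ and $L$ are $N^{o(1)}$, and $A_1\le N^{1/40}$. By \eqref{frob} and \eqref{energy},
\begin{equation}\label{frob2}
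\|\bDel\|_F^2\le Cq\sqrt{NL}\le Cqk\|\phi\|^2 .
\end{equation}
Also, by \eqref{key}, $1-\sigma^2\le CA_1\|\bDel\|_F/\sqrt k\to0$.

\emph{Step 1: the statistic and its level.}
Take $H=Kh$, where the fixed integer $K$ is chosen in Step 2. For each integer $1\le j\le\log A_1$, put $y=qe^j\le N^{1/40+o(1)}$ and $R=\lceil10\log y\rceil$. Form the bands of Section~\ref{sec:notch} with these parameters, and let
\[
\Psi_J=1\{\Upsilon_J\ge c_2qj^{d+1}\},
\]
where $c_2$ is a small constant. Since $R\le Cj\log q$ and $q\to\infty$, \eqref{bandnull} gives $\E_0\Psi_J\le y^{-100}$.

We remove from $\Psi_J$ its projections on the Wiener chaoses of orders $0$ and $2$. That is, we set
\[
\bA_J=\tfrac12\E_0\big[\Psi_J\,(X_JX_J^\top-\bI)\big],\qquad F_J=\Psi_J-\E_0\Psi_J-(X_J^\top\bA_JX_J-\tr\bA_J).
\]
By Bessel's inequality, $2\|\bA_J\|_F^2\le y^{-100}$. For each $j$ and each color, let $F=\sum_JF_J$, where the sum runs over the at most $CN$ bands of that color. Reject if one of these sums exceeds $\sqrt{NL}\,y^{-5}$.

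Under the null, the $X_J$ of one color are independent. By Bernstein's inequality and Lemma~\ref{lem:dev}(i), $F\le C(\sqrt{Nt}\,y^{-50}+t)$ with probability at least $1-3e^{-t}$. For $t=3L+j$ this bound is below the threshold. Summing over $j$ and the colors gives level $e^{-2L}$.

\emph{Step 2: many bands contain a notch.}
Since $\sigma^2\to1$, we have $1-f\le\eta/2$ wherever $g\le1+\eta/4$. So \eqref{notched} implies
\[
\int\hp^2\,1\{g>1+\eta/4\}\ge\eta\|\phi\|^2/2 .
\]
Suppose first that, for some $j\ge j_0$, the set $E=\{g\ge e^j\}$ has measure at least $\eta e^{-3j}\|\phi\|^2/100$. Then we keep this $j$ and this $E$. Note that $j\le\log A_1$ by \eqref{shallow}.

Otherwise, summing over $j\ge j_0$ gives $\int\hp^21\{g\ge e^{j_0}\}\le\eta\|\phi\|^2/4$. Hence $|\{g>1+\eta/4\}|\ge\eta e^{-2j_0}\|\phi\|^2/4$. By \eqref{smooth} and Chebyshev's inequality, we can choose $K=K(d,\eta)$ so that $|\cK*g-g|\le\eta/8$ on at least half of this set. We then take $j=1$ and $E=\{g\ge1,\ \cK*g\ge1+\eta/8\}$. In both cases,
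\[
|E|\ge ce^{-3j}\|\phi\|^2 .
\]

Most points of $E$ are regular. Indeed, $(1+g)\nu\le C+C\hp^2+C(\nu-2)^2$. The constant term contributes at most $Cq\le e^R/2$ to the sum that defines regularity. For the other two terms, $\sum_\Omega\hp^2=k\|\phi\|^2$ and $\sum_\Omega(\nu-2)^2\le\|\bDel\|_F^2$. By \eqref{frob2}, their contribution has integral over $\xi$ at most $Cq^2\|\phi\|^2$. So the irregular points have measure at most $Cq^2e^{-R}\|\phi\|^2=o(|E|)$.

Call a band \emph{good} if it is the band of a regular point of $E$. By Lemma~\ref{lem:band}, good bands satisfy $\E\Psi_J\ge c$, provided $c_2$ is small enough. The points $\xi$ that fold into a given cell have measure at most $CR^d/N$. By \eqref{energy}, some color therefore has at least
\[
cN\|\phi\|^2e^{-3j}R^{-d}\ge\sqrt{NL}\,y^{-4}
\]
good bands. We study the sum $F$ for this color and this $j$.

\emph{Step 3: the mean of $F$.}
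Let $\bDel_{JJ'}$ be the blocks of $\bDel$ in the coordinates $(X_J)$, and write $\bDel_J=\bDel_{JJ}$. Suppose that $\|\bDel_J\|_F\le1/2$. The likelihood ratio $\cL_J$ of $X_J$ then satisfies $\E_0\cL_J^2=\det(\bI-\bDel_J^2)^{-1/2}$. Its projection on the second chaos is $P_J=\frac12(X_J^\top\bDel_JX_J-\tr\bDel_J)$. Hence
\[
\E_0(\cL_J-1-P_J)^2=\det(\bI-\bDel_J^2)^{-1/2}-1-\tfrac12\|\bDel_J\|_F^2\le C\|\bDel_J\|_F^4 .
\]
Since $\E F_J=\E_0[\Psi_J(\cL_J-1-P_J)]$, the Cauchy--Schwarz inequality gives $|\E F_J|\le Cy^{-50}\|\bDel_J\|_F^2$. It also gives $\E\Psi_J\le2y^{-50}$, so such a band is not good.

If instead $\|\bDel_J\|_F>1/2$, then
\[
\E F_J=\E\Psi_J-\E_0\Psi_J-\tr(\bA_J\bDel_J)\ge\E\Psi_J-Cy^{-50}\|\bDel_J\|_F^2.
\]
Summing over the bands and using \eqref{frob2},
\[
\E F\ge c\sqrt{NL}\,y^{-4}-Cy^{-50}\|\bDel\|_F^2\ge\tfrac c2\sqrt{NL}\,y^{-4}.
\]

\emph{Step 4: the variance of $F$.}
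At most $4\|\bDel\|_F^2$ bands have $\|\bDel_J\|_F>1/2$. So $\sum_J\Var\Psi_J\le CNy^{-50}+4\|\bDel\|_F^2$. The eigenvalues of $\bG$ are at least $\sigma^2/A_1$. Hence the canonical correlations between $X_J$ and $X_{J'}$ are at most $2A_1\|\bDel_{JJ'}\|$. By Lemma~\ref{lem:dev}(iv), the covariances between distinct $\Psi_J$ sum to at most $4A_1^2\|\bDel\|_F^2$.

The quadratic part of $F$ has a block-diagonal matrix $\bA$ with $\|\bA\|\le1$. Its variance is at most $2\|\bA\bG\|_F^2\le CNy^{-100}+4\|\bDel\|_F^2$. Altogether,
\[
\Var F\le CNy^{-50}+CA_1^2q\sqrt{NL}=o(NLy^{-8}),
\]
because $A_1^2qy^8\le N^{1/4+o(1)}$. By Chebyshev's inequality, $F>\sqrt{NL}\,y^{-5}$ with probability tending to one. This proves the claim. \qed

\medskip
Propositions~\ref{prp:lower} and~\ref{prp:upper} together prove Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:beyond}}

\paragraph{Part (a).}
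Let $A=\min(e^{c_0x},\sqrt N)$, with $c_0$ small. Take the window $W$ with $H=\lfloor h/4\rfloor$ and $R=\lceil\log A\rceil$. Put $a=A\int W=O(N^{-1/2})$, and define $\phi\in\Phi_h$ by
\[
g=\frac{1+AW}{1+a}.
\]
By \eqref{nik}, $\|\phi\|^2=A^2(1+a)^{-2}\big[\int W^2-(\int W)^2\big]\ge cA^2/N$. We have $f=c_f/(1+AW)$, where $1\le c_f\le1+a\le2$ by Jensen's inequality.

Let $\pi$ be the point mass at $\phi$. By \eqref{szego} and \eqref{window},
\begin{align*}
\E_\pi\log\cL&=\tfrac12\tr(\bG-\bI-\log\bG)\le-\frac k2\int\log f\le\frac k2\int\log(1+AW)\\
&\le Ck\big[\rho^d\log(1+A)+Ae^{-2R}H^{-d}\big]\le Cq\log^{d+1}A\le Cc_0^{d+1}L .
\end{align*}
This is at most $L/2$ for small $c_0$. Since the eigenvalues of $\bG$ are at most $2$, we have $\Var_\pi\log\cL=\frac12\|\bDel\|_F^2\le C\,\E_\pi\log\cL\le CL$. Apply Proposition~\ref{prp:general} with $t=3L/4$.

\paragraph{Part (b).}
As before, we scan $O(e^L)$ cubes, now of side $\lfloor\ell/2\rfloor$. This changes $q$ and $x$ by constant factors only. So it suffices to find a test of level $O(e^{-2L})$ on one cube.

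Let $A=e^{(C_0+1)(x+\Lambda)}$. By Lemma~\ref{lem:deep}, we may assume that $\|g\|_\infty\le A$. Then $\|\phi\|^2\le\int g^2\le A$ and $\sigma^{-2}-1=\int\hp^2/g\ge\|\phi\|^2/A$. Hence $1-\sigma^2\ge\|\phi\|^2/(2A)$, and \eqref{key} gives $\|\gamma\|_h\ge\|\phi\|/(2A)$. Thus
\[
\E\|Z\|^2\ge\|\mu\|^2\ge cqNr^2/A^2 .
\]

For a unit vector $\theta$, the matrix of $\langle\theta,Z\rangle$ has Frobenius norm at most $1$ and operator norm at most $C/\sqrt q$. Apply Lemma~\ref{lem:dev}(i) on a $\frac12$-net of the sphere with at most $5^p$ points. This gives $\P_0\{\|Z\|^2>t\}\le e^{-2L}$ for
\[
t=C\big[(p+L)+(p+L)^2/q\big]\le Cq\,(x^{d+1}e^\Lambda)^2,
\]
where we used $p+L\le Le^\Lambda=qx^{d+1}e^\Lambda$. If $Nr^2\ge e^{C(x+\Lambda)}$ with $C$ large, then $t=o(\E\|Z\|^2)$. By Lemma~\ref{lem:dev}(iii), the test that rejects when $\|Z\|^2>t$ has power tending to one. \qed

\subsection{Proof of Corollary~\ref{cor:AR}}

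Here $N=2h$, so $hu/k=r_*^2/2$. By the Fej\'er--Riesz theorem, causal autoregressions of order at most $h$ correspond to the elements of $\Phi_h$ through
\[
g(\omega)=\frac{|1-\sum_j\psi_je^{\ii j\omega}|^2}{1+\|\psi\|^2}.
\]
By causality, the logarithm of the numerator integrates to zero. Hence
\begin{equation}\label{kolm}
\log(1+\|\psi\|^2)=\int(g-1-\log g).
\end{equation}

For the restricted alternatives of Proposition~\ref{prp:lower}, the right side equals $\frac12\|\phi\|^2+O(r_*^3)$. Since $r_*\to0$, that proposition with $\eps/2$ in place of $\eps$ gives the lower bound.

For the upper bound, convexity of $y\mapsto1/y$ gives
\[
g-1-\log g=\int_0^1\frac{t\,(g-1)^2}{1-t+tg}\,dt\le(g-1)^2\Big(\frac16+\frac1{3g}\Big).
\]
With \eqref{key} and \eqref{kolm}, this yields
\[
2\log(1+\|\psi\|^2)\le\tfrac13\|\phi\|^2+\tfrac23(\sigma^{-2}-1).
\]
Suppose that $\|\psi\|^2\ge(1+\eps)r_*^2/2$, and let $r_1^2=(1+\eps/2)r_*^2$. The left side is eventually at least $r_1^2$. So either $\|\phi\|\ge r_1$, or $\|\phi\|<r_1$ and $\sigma^{-2}-1\ge r_1^2$. In the second case, \eqref{key} gives $\|\gamma\|_h\ge r_1/(1+r_1^2)$. In both cases Proposition~\ref{prp:upper} applies, with $\eps/4$ in place of $\eps$. \qed

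\end{document}
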